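\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asmp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Sharp well-posedness in magnetic modulation spaces]
{Sharp Well-posedness of Magnetic Schr\"odinger Equations in Modulation Spaces}
\author{Claude}
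\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger equations with subquadratic Hamiltonians in a magnetic field $B$ that is bounded with all its derivatives. The propagator carries magnetic wavepackets along the classical flow if and only if the derivatives of $B$ have bounded line integrals over the classical trajectories. This condition gives well-posedness in all magnetic modulation spaces $M^{m,p}_A(\R^d)$, and for $p\ne2$ it is necessary up to subpolynomial factors. For fields whose derivatives are $O(|x|^{-\rho})$ we find the optimal loss of weight for every $\rho\ge0$, endpoints included. It jumps at $\rho=1$ from an arbitrarily small amount to $2d|1/p-1/2|$, or to $(2d-1)|1/p-1/2|$ for the magnetic Laplacian with a static electric potential.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and $T>0$. This article concerns the Cauchy problem
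\begin{equation}\label{eq:cp}
i\partial_tu=\Op^A(h(t))u\quad\text{on }[0,T]\times\R^d,\qquad u(0)=u_0.
\end{equation}
Here $A$ is a real vector potential, whose magnetic field is the skew matrix $B_{jk}=\partial_jA_k-\partial_kA_j$. The magnetic Weyl quantization of \cite{MP,IMP} is
\begin{gather*}
\Op^A(h)u(y)=(2\pi)^{-d}\iint e^{i(y-y')\cdot\eta+i\varphi^A(y,y')}h(\tfrac{y+y'}2,\eta)u(y')\,dy'd\eta,\\
\varphi^A(y,x)=(y-x)\cdot\int_0^1A(x+\theta(y-x))\,d\theta .
\end{gather*}
The main example is $h=\frac12|\xi|^2+V(t,x)$, for which $\Op^A(h)=\frac12(-i\nabla-A)^2+V$.

Let $g(z)=(2\pi)^{-d/2}\pi^{-d/4}e^{-|z|^2/2}$. For $X=(x,\xi)\in\R^{2d}$ put
\[
\cW_Xv(y)=e^{i\xi\cdot(y-x)+i\varphi^A(y,x)}v(y-x),\qquad g_X=\cW_Xg,\qquad \cT^Au(X)=\int\overline{g_X}\,u .
\]
For $m\in\R$ and $1\le p\le\infty$, the magnetic modulation space $M^{m,p}_A$ of Frey and Weng \cite{FW} is the completion of $\cS(\R^d)$ in the norm $\|\jb X^m\cT^Au\|_{L^p(\R^{2d})}$.

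For $A=0$, modulation spaces are preserved by the free evolution \cite{BGOR} and by evolutions with subquadratic Hamiltonians \cite{Ta,CGNR,KKI}. Yajima \cite{Ya} developed the $L^2$ theory for bounded fields satisfying
\begin{equation}\label{eq:rho}
|\partial^\alpha B(x)|\le C_\alpha\jb x^{-\rho},\qquad|\alpha|\ge1,
\end{equation}
with $\rho>1$. Modulation space estimates were obtained by Muramatsu \cite{Mu} for linear vector potentials, and by Kato and Muramatsu \cite{KM} for sublinear ones of symbol type. The closest result to ours is \cite[Theorem 1.5]{FW}, which gives well-posedness of \eqref{eq:cp} in $M^{2,p}_A$ for symbols of second order, again under \eqref{eq:rho} with $\rho>1$.

We replace this decay hypothesis by a condition on trajectories, and we determine what happens for every other value of $\rho$. Our standing assumption involves neither decay nor ellipticity. Let $S^{0,(2)}$ denote the smooth functions on $\R^{2d}$ whose derivatives of order at least two are bounded.

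\begin{asmp}\label{as:1}
The potential $A$ is smooth, each of its derivatives is polynomially bounded, and $B$ is bounded with all its derivatives. The symbol $h\in C([0,T],C^\infty(\R^{2d}))$ is real, and $h(t)\in S^{0,(2)}$ uniformly in $t$.
\end{asmp}

Then \eqref{eq:cp} has a unitary propagator $U(t,s)$; see Proposition \ref{prop:U}. A \emph{trajectory} $X^t=(x^t,\xi^t)$, $0\le t\le T$, is a solution of
\[
\dot x=\partial_\xi h,\qquad\dot\xi=-\partial_xh+B(x)\partial_\xi h .
\]
We write $\chi_{t,s}$ for the flow $X^s\mapsto X^t$, and attach to each trajectory the circulations
\[
\cC_\alpha(s,t)=\int_s^t(\partial^\alpha B)(x^\tau)\,\dot x^\tau\,d\tau\in\R^d,\qquad|\alpha|\ge1 .
\]

\begin{thm}\label{thm:main}
Under Assumption \ref{as:1} the following are equivalent, all bounds being uniform in $s,t\in[0,T]$.
\begin{enumerate}[(a)]
\item For each $|\alpha|\ge1$, $\cC_\alpha(s,t)$ is bounded over all trajectories.
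\item For each $|\alpha|\ge1$, $\partial^\alpha\chi_{t,s}$ is bounded on $\R^{2d}$.
\item For each $N$, $|\cT^A(U(t,s)g_X)(Y)|\le C_N\jb{Y-\chi_{t,s}(X)}^{-N}$.
\end{enumerate}
If they hold, then for all $m\in\R$, $1\le p\le\infty$ and $u_0\in M^{m,p}_A$, problem \eqref{eq:cp} has a unique solution
\[
u\in C([0,T],M^{m,p}_A)\cap C^1([0,T],M^{m-2,p}_A),
\]
and $\|u(t)\|_{M^{m,p}_A}\le C\|u_0\|_{M^{m,p}_A}$.
\end{thm}

To measure the failure of well-posedness we use the estimate with loss $\sigma\ge0$,
\begin{equation}\label{eq:loss}
\sup_{s,t\in[0,T]}\|U(t,s)\|_{M^{m+\sigma,p}_A\to M^{m,p}_A}<\infty .
\end{equation}
For each individual pair $(B,h)$, condition (a) is close to necessary.

\begin{thm}\label{thm:nec}
Let Assumption \ref{as:1} hold. Suppose that, for some $m$ and some $p\ne2$, \eqref{eq:loss} holds for every $\sigma>0$. Then $|\cC_\alpha(s,t)|\le C_{\alpha,\epsilon}\jb{X^s}^\epsilon$ for all $|\alpha|\ge1$ and $\epsilon>0$.
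\end{thm}

For $h=\frac12|\xi|^2+V$ this excludes every nonconstant periodic field (Example \ref{ex:per}). We do not claim that the case $\sigma=0$ of \eqref{eq:loss} implies (a) itself.

To pass from decay of $B$ to condition (a), we need fast particles to leave the origin.

\begin{asmp}\label{as:2}
The function $\partial_\xi h$ is $C^1$ in $(t,X)$, and for some $c,C>0$
\[
|\partial_t\partial_\xi h|\le C\jb X,\qquad|\partial_\xi h|\ge c|\xi|-C\jb x .
\]
\end{asmp}

\begin{rem}
This is automatic for $h=\frac12|\xi|^2+V$. In \cite{FW} the lower bound assumed is $|h(t,0,\xi)|\ge c|\xi|^2$, but the proof of \cite[Lemma 5.3]{FW} uses a lower bound for $|\partial_\xi h|$ of the above form. The first does not imply the second, and Example \ref{ex:FW} shows that the first is not sufficient for well-posedness.
\end{rem}

\begin{cor}\label{cor:dini}
Let $w:[0,\infty)\to[0,\infty)$ be nonincreasing, and consider bounded fields with $|\partial^\alpha B(x)|\le C_\alpha w(|x|)$ for $|\alpha|\ge1$.
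\begin{enumerate}[(i)]
\item If $\int_0^\infty w<\infty$, then Assumptions \ref{as:1} and \ref{as:2} imply (a)--(c), and hence well-posedness in every $M^{m,p}_A$.
\item If $\int_0^\infty w=\infty$, there is such a field for which, with $h=\frac12|\xi|^2$ and $\sigma=0$, \eqref{eq:loss} fails for all $T$, $m$ and $p\neq2$.
\end{enumerate}
\end{cor}

Our last theorem gives the exact loss below this threshold.

\begin{thm}\label{thm:loss}
Let $m\in\R$ and $1\le p\le\infty$.
\begin{enumerate}[(i)]
\item Under Assumption \ref{as:1}, \eqref{eq:loss} holds with $\sigma=2d|\frac1p-\frac12|$. If $h=\frac12|\xi|^2+V(x)$, it holds with $\sigma=(2d-1)|\frac1p-\frac12|$.
\item Under Assumptions \ref{as:1} and \ref{as:2} and \eqref{eq:rho} with $\rho=1$, it holds with every $\sigma>0$.
\item There is a bounded field with
\begin{equation}\label{eq:almost}
|\partial^\alpha B(x)|\le C_{\alpha,\epsilon}\jb x^{-|\alpha|+\epsilon}\qquad\text{for all $\alpha$ and all $\epsilon>0$}
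\end{equation}
for which, with $h=\frac12|\xi|^2$, \eqref{eq:loss} fails for every $T$ and every $\sigma<(2d-1)|\frac1p-\frac12|$. There are also such a field and a time-dependent symbol, satisfying both assumptions, for which it fails for every $T$ and every $\sigma<2d|\frac1p-\frac12|$.
\end{enumerate}
\end{thm}

Thus, for $p\ne2$, the losses that are valid throughout the class defined by \eqref{eq:rho} and the two assumptions are exactly the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\rho>1&\rho=1&0\le\rho<1\\\hline
\text{general }h&\sigma\ge0&\sigma>0&\sigma\ge2d\,|\frac1p-\frac12|\\
h=\frac12|\xi|^2+V(x)&\sigma\ge0&\sigma>0&\sigma\ge(2d-1)|\frac1p-\frac12|
\end{array}
\]

Property (c) is the magnetic form of the kernel bounds of Tataru \cite{Ta} and of Cordero, Gr\"ochenig, Nicola and Rodino \cite{CGNR}. Condition (a) resembles Mizohata's condition for complex first-order terms \cite{Mi}. Our positive results come from an energy estimate that measures momentum relative to a field of trajectories, in the spirit of modulated energies \cite{Br}. For Theorem \ref{thm:loss}(iii) we build a random array of magnetic lenses that spreads a wavepacket over nearly all the phase space available to it. That construction uses the one-way approximation of optics and a version of the hyperbolic dispersion estimate \cite{AN,NZ}. Spreading by random perturbations of hyperbolic dynamics has been studied on compact manifolds in \cite{ER,IV}. We prove the versions of these tools that we need.

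\section{Preliminaries}

\subsection{Notation}
We write $D=-i\partial$, $P=D-A$, $H=\Op^A(h)$ and $\cT=\cT^A$. The $L^2$ norm and scalar product are $\|\cdot\|$ and $(f,g)=\int\bar fg$. The Fourier transform is unitary, and $C_b^\infty$ consists of the functions bounded with all derivatives. By Plancherel's theorem $\cT$ is an isometry on $L^2$, so $u=\int\cT u(X)g_X\,dX$. Until Section \ref{sec:opt}, constants may depend on $T,h,B$ and on indices, but not on times, points of phase space or trajectories.

We use van der Corput's lemma \cite[Chapter VIII]{St} in the following form. If $\Theta$ is real and $|\Theta''|\ge M$ on an interval containing the support of $f\in W^{1,1}(\R)$, then
\begin{equation}\label{eq:vdc}
\Big|\int e^{i\Theta}f\Big|\le CM^{-1/2}\|f'\|_{L^1}.
\end{equation}

\subsection{Local gauges and wavepackets}
With $z=y-x$, differentiation gives
\begin{equation}\label{eq:phi}
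\begin{aligned}
\nabla_y\varphi^A(y,x)&=A(y)-A_x(z),\qquad A_x(z):=-\int_0^1\theta B(x+\theta z)z\,d\theta,\\
\nabla_x\varphi^A(y,x)&=-A(x)+\int_0^1(1-\theta)B(x+\theta z)z\,d\theta .
\end{aligned}
\end{equation}
Thus $A_x$ is a potential for $B(x+\cdot)$, and $|\partial^\alpha A_x(z)|\le C_\alpha\jb z$ uniformly in $x$. Since $\cW_X$ consists of a translation, a modulation and a change of gauge,
\begin{equation}\label{eq:cov}
\cW_X^*\Op^A(a)\cW_X=\Op^{A_x}(a(X+\cdot)),\qquad|\cT^A\cW_Xv(X+Y)|=|\cT^{A_x}v(Y)| .
\end{equation}
For the $2d$ operators $Z=(y-x,P-\xi)$ put
\[
\cN_k(u,X)=\sum_{l\le k}\ \sum_{j_1,\dots,j_l}\|Z_{j_1}\cdots Z_{j_l}u\| .
\]

\begin{lem}\label{lem:norms}
The following three families of seminorms of $u\in\cS$ are equivalent, uniformly in $X$: the Schwartz seminorms of $\cW_X^*u$; the norms $\cN_k(u,X)$; and the norms $\sup_Y\jb{Y-X}^N|\cT u(Y)|$.
\end{lem}

\begin{proof}
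Let $v=\cW_X^*u$. Conjugation turns $Z$ into $(z,D-A_x)$. Words in these operators and words in $(z,D)$ can be expressed through each other with uniformly polynomially bounded coefficients. This compares the first two families.

The derivatives of $\varphi^{A_x}$ also have uniform polynomial bounds. Integration by parts therefore bounds $\jb Y^N|\cT^{A_x}v(Y)|$ by a Schwartz seminorm of $v$. Conversely, each Schwartz seminorm of the $A_x$-wavepacket at $Y$ grows polynomially in $Y$, so the inversion formula gives the reverse bounds. Now use \eqref{eq:cov}.
\end{proof}

\section{Magnetic Pseudo-differential Operators and the Propagator}

We extend $\Op^A$ to amplitudes $a(y,y',\eta)$ in place of $h(\frac{y+y'}2,\eta)$. Formula \eqref{eq:cov} remains valid, with both spatial variables translated by $x$. Let $\mathcal A^l$ be the space of amplitudes all of whose derivatives are $O(\jb{(y,y',\eta)}^l)$.

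\begin{lem}\label{lem:op}
\begin{enumerate}[(i)]
\item For $a$ in a bounded subset of $\mathcal A^l$ and $x\in\R^d$, the operators $\Op^{A_x}(a)$ are equicontinuous on $\cS$.
\item If $a\in C_b^\infty$, then $|(g_Y,\Op^A(a)g_X)|\le C_N\jb{X-Y}^{-N}$. Hence $\Op^A(a)$ is bounded on each $M^{m,p}_A$ by a seminorm of $a$.
\item If $q\in S^{0,(2)}$ is real, then
\begin{equation}\label{eq:mult}
|\cT\Op^A(q)u(X)-q(X)\cT u(X)|\le C_N\jb{\nabla q(X)}\,(\jb\cdot^{-N}*|\cT u|)(X).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
For (i), integrate by parts $n$ times in $y'$. This gains $\jb\eta^{-n}$ at the cost of a fixed power of $\jb y\jb{y'}$. Integration by parts in $\eta$ then gains any power of $\jb{y-y'}^{-1}$, which transfers the decay of the input to the output. Derivatives in $y$ are treated in the same way.

Part (ii) follows from (i), \eqref{eq:cov}, Lemma \ref{lem:norms} and Young's inequality. In (iii) the left side is $|((\Op^A(q)-q(X))g_X,u)|$. The same argument applies because $(q(X+\cdot)-q(X))/\jb{\nabla q(X)}$ is bounded in $\mathcal A^2$.
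\end{proof}

In particular $H(t):M^{m,p}_A\to M^{m-2,p}_A$ is uniformly bounded. It is strongly continuous in $t$, since $h(t)$ is continuous in $\mathcal A^3$. Applying \eqref{eq:mult} to the coordinate functions shows, by induction on $k$, that $\cN_k(u,0)\approx\|u\|_{M^{k,2}_A}$.

Write $f^{\rm av}(y,y')=\int_0^1f(y'+\theta(y-y'))\,d\theta$. A factor $y-y'$ in an amplitude acts as $i\partial_\eta$. Together with \eqref{eq:phi}, this gives the exact identities
\begin{equation}\label{eq:comm}
\begin{aligned}
i[\Op^A(a),f]&=\Op^A\big((\nabla f)^{\rm av}\cdot\partial_\eta a\big),\\
i[\Op^A(a),P]&=\Op^A\big(-(\partial_y+\partial_{y'})a+B^{\rm av}\partial_\eta a\big),\\
\Op^A(a\eta_j)&=\Op^A(a)P_j+\Op^A(a_j),
\end{aligned}
\end{equation}
where $a_j$ is a linear combination of first derivatives of $a$ with coefficients in $C_b^\infty$.

Call an operator \emph{of first order in $Z$} if it equals $\Op^A(a_0)+\sum_j\Op^A(a_j)Z_j$ with all $a_j\in C_b^\infty$. Taylor's formula and \eqref{eq:comm} show that, for $c\in C_b^\infty$ and uniformly in $t$ and $X$,
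\begin{equation}\label{eq:first}
\Op^A\big(c\,(\nabla h(t)-\nabla h(t,X))\big)\ \text{ is of first order in }(y-x,P-\xi).
\end{equation}
For possibly time-dependent operators $Z_j$ put $\dot Z_j=\partial_tZ_j+i[H,Z_j]$. If $i\partial_tu=Hu$, then
\begin{equation}\label{eq:word}
(\partial_t+iH)Z_{j_1}\cdots Z_{j_l}u=\sum_{r=1}^lZ_{j_1}\cdots\dot Z_{j_r}\cdots Z_{j_l}u .
\end{equation}

\begin{prop}\label{prop:U}
Under Assumption \ref{as:1} there is a unique unitary propagator $U(t,s)$ such that $U(\cdot,s)u\in C^1([0,T],\cS)$ solves the equation for every $u\in\cS$. It is uniformly bounded on $M^{m,2}_A$ for each $m\in\R$.
\end{prop}

\begin{proof}
Take $Z=(y,P)$. By \eqref{eq:comm} and \eqref{eq:first} with $X=0$, each $\dot Z_j$ is of first order in $Z$. In \eqref{eq:word}, commute its coefficients to the left and apply Lemma \ref{lem:op}(ii). Since $H$ is symmetric, Gronwall's inequality gives, for $u\in C^1([0,T],\cS)$,
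\[
\cN_k(u(t),0)\le C_k\cN_k(u(s),0)+C_k\int_0^T\cN_k((i\partial_\tau-H)u,0)\,d\tau .
\]
This holds uniformly for the truncations $h_n=h\psi(X/n)$, where $\psi\in C_c^\infty$ is real and equals $1$ near $0$. The operators $\Op^A(h_n)$ are bounded on every $M^{k,2}_A$, so the truncated problems are solvable in $\cS$. As $n(h-h_n)$ is bounded in $\mathcal A^3$, the displayed estimate and Lemma \ref{lem:op}(i) show that their solutions converge in $C([0,T],\cS)$ to a solution. Symmetry gives uniqueness and unitarity. The remaining values of $m$ follow by duality and interpolation for $\cT U\cT^*$ on weighted $L^2$ spaces.
\end{proof}

\section{The Magnetic Hamiltonian Flow}

The vector field of the flow is $O(\jb X)$, and its divergence is $\operatorname{tr}(B\,\partial_\xi^2h)=0$. Hence, as in \cite[Lemma 5.2]{FW}, the flow exists on $[0,T]$, preserves volume, and satisfies $\jb{X^t}\approx\jb{X^s}$.

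\begin{lem}\label{lem:ab}
In Theorem \ref{thm:main}, (a) implies (b).
\end{lem}

\begin{proof}
Let $(x_\alpha,\xi_\alpha)=\partial^\alpha\chi_{t,s}(X)$ and $n_\alpha=1+|x_\alpha|+|\xi_\alpha|$. Assume inductively that the derivatives of orders $1,\dots,|\alpha|-1$ are bounded. Differentiate $\dot x=\partial_\xi h$ and $\dot\xi=-\partial_xh+B(x)\dot x$ with respect to $X$. This gives $\dot x_\gamma=O(n_\alpha)$ for $0\ne\gamma\le\alpha$, and
\[
\dot\xi_\alpha=\sum_{1\le|\beta|\le|\alpha|}q_\beta\,\partial_t\cC_\beta(s,t)+O(n_\alpha).
\]
The sum collects the terms in which no derivative falls on $\dot x$. Each $q_\beta$ is a polynomial in the $x_\gamma$, $0\neq\gamma\le\alpha$, in which $x_\alpha$ occurs only linearly and with constant coefficients. Thus $q_\beta=O(1+|x_\alpha|)$ and $\dot q_\beta=O(n_\alpha)$.

Put $\tilde\xi=\xi_\alpha-\sum q_\beta\cC_\beta$. By (a), we have $n_\alpha\approx1+|x_\alpha|+|\tilde\xi|$ and $\partial_t(x_\alpha,\tilde\xi)=O(n_\alpha)$. Gronwall's inequality bounds $n_\alpha$.
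\end{proof}

The next lemma plays the role of \cite[Lemma 2.1]{Ya}.

\begin{lem}\label{lem:escape}
Under Assumption \ref{as:2} there is $c>0$ with the following property. If $\lambda=\jb{X^0}\ge1/c$ and $I\subset[0,T]$ is an interval of length at most $c$, then either $|x^t|\ge c\lambda$ on $I$, or $\omega\cdot\dot x^t\ge c\lambda$ on $I$ for some fixed unit vector $\omega$.
\end{lem}

\begin{proof}
For large $\lambda$ the assumptions give $|x^t|+|\dot x^t|\gtrsim\lambda$ and $|\dot x^t|+|\ddot x^t|\lesssim\lambda$. So one of $x^t$, $\dot x^t$ has size comparable to $\lambda$ at the left endpoint of $I$, and it varies by $O(\lambda|I|)$ on $I$.
\end{proof}

\section{Phase Space Localization}

Fix a trajectory. The extra momentum that the field gives to a particle displaced from it by $z$, and the associated phase, are
\[
G_{s,t}(z)=\int_s^t\big(B(x^\tau+z)-B(x^\tau)\big)\dot x^\tau\,d\tau,\qquad\Phi_{s,t}(z)=z\cdot\int_0^1G_{s,t}(\theta z)\,d\theta .
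\]
Since $B$ is closed, the magnetic field of the vector potential $G_{s,t}$ is $B(x^s+z)-B(x^t+z)$. Formula \eqref{eq:phi} for this potential gives $\nabla\Phi_{s,t}=G_{s,t}+A_{x^t}-A_{x^s}$. Consequently
\begin{equation}\label{eq:PhiC}
\partial^\alpha\nabla\Phi_{s,t}(0)=\cC_\alpha(s,t)+O(1),\qquad|\alpha|\ge1 .
\end{equation}

\subsection{A modulated energy estimate}

\begin{lem}\label{lem:energy}
Let $I\subset[0,T]$ be an interval, and let $G\in C^1(I,C^\infty(\R^d,\R^d))$ satisfy $G(t,0)=0$. Put
\[
E(t,z)=\big(B(x^t+z)-B(x^t)\big)\dot x^t-\partial_tG(t,z).
\]
Suppose that $|\partial_z^\alpha\nabla G|\le C_\alpha L$ and $|\partial_z^\alpha E|\le C_\alpha e(t)\jb z$ for all $\alpha$, where $L\ge1$. Then for every $k$ there are $C$ and $n$ such that
\[
\cN_k(U(t,s)u,X^t)\le CL^n\exp\Big(C\int_I(L^n+e(\tau))\,d\tau\Big)\cN_k(u,X^s),\qquad s,t\in I .
\]
\end{lem}

\begin{proof}
Let $z=y-x^t$ and $Z=(Z',Z'')=(z,\,P-\xi^t-G(t,z))$. We have $G(t,z)=\int_0^1\nabla G(t,\theta z)\,d\theta\,z$, with a coefficient of size $L$ in $C_b^\infty$. Hence the analogue $\tilde\cN_k$ of $\cN_k$ formed with this $Z$ is equivalent to $\cN_k(\cdot,X^t)$ up to a factor $CL^k$.

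An amplitude independent of $\eta$ acts as multiplication by its restriction to $y=y'$. So \eqref{eq:comm} and the equations of motion give
\begin{align*}
\dot Z'&=\Op^A\big(\partial_\xi h-\partial_\xi h(X^t)\big),\\
\dot Z''&=\Op^A\Big(\partial_xh(X^t)-\partial_xh+(B-\nabla G)^{\rm av}\big(\partial_\xi h-\partial_\xi h(X^t)\big)\Big)+E(t,z),
\end{align*}
where $\nabla G$ is regarded as a function of $y$. By \eqref{eq:first}, the pseudo-differential terms are of first order in $Z$, with coefficients of size $O(L^2)$. Commuting such a coefficient with some $Z_j$ costs at most another factor $L$.

For the last term write $E=E\jb z^{-2}+\sum_j(Ez_j\jb z^{-2})z_j$. Its coefficients are functions of size $e(t)$ in $C_b^\infty$, and commutation with $Z_j$ only differentiates them. The right side of \eqref{eq:word} therefore has norm at most $C(L^n+e(t))\tilde\cN_k$. Gronwall's inequality finishes the proof.
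\end{proof}

\subsection{The equation in the moving frame}

\begin{lem}\label{lem:frame}
There is a real function $\gamma(t)$ with $\gamma(s)=0$ such that the unitary substitution $v(t)=e^{i\gamma(t)}\cW_{X^t}^*u(t)$ transforms $i\partial_tu=Hu$ into
\begin{equation}\label{eq:frame}
i\partial_tv=\cR(t)v-(\partial_t\Phi_{s,t})v .
\end{equation}
The operators $\cR(t)$ are symmetric, and they are equicontinuous on $\cS$ over all times and trajectories.
\end{lem}

\begin{proof}
Let $\cR(t)=\Op^{A_{x^t}}(r_t)$, where $r_t(Y)=h(X^t+Y)-h(X^t)-\nabla h(X^t)\cdot Y$. These symbols are bounded in $\mathcal A^2$, so Lemma \ref{lem:op}(i) applies. By \eqref{eq:cov} and differentiation of $\cW_{X^t}$, the Hamiltonian governing $\cW_{X^t}^*u$ is
\[
\cR+h(X^t)+\partial_xh(X^t)\cdot z+\dot x\cdot(D-A_{x^t})+\big(\dot\xi\cdot z-\xi\cdot\dot x+\dot x\cdot\nabla_x\varphi^A-\dot x\cdot D\big).
\]
By \eqref{eq:phi} this equals
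\[
\cR+z\cdot B(x^t)\dot x+\dot x\cdot\int_0^1B(x^t+\theta z)z\,d\theta=\cR-\partial_t\Phi_{s,t}
\]
up to a real function of $t$, which $\gamma$ removes.
\end{proof}

\section{Well-posedness in Modulation Spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:ab} gives (a)$\Rightarrow$(b).

Assume (b), and fix $s$ and $X^s=(x,\xi)$. Let $\Psi_t(y)$ be the position component of $\chi_{t,s}(y,\xi)$. Since $\partial_t\nabla\Psi_t$ is bounded, $|\nabla\Psi_t-\mathrm{Id}|\le\frac12$ for $|t-s|\le c$. For these $t$, the map $\Psi_t$ is a global diffeomorphism. Define $\pi$ by
\[
\chi_{t,s}(y,\xi)=\big(\Psi_t(y),\pi(t,\Psi_t(y))\big).
\]
The spatial derivatives of $\pi$ of positive order are bounded, $\pi(t,x^t)=\xi^t$, and
\[
\partial_t\pi=-\partial_xh(y,\pi)+(B(y)-\nabla\pi)\,\partial_\xi h(y,\pi).
\]
For $G(t,z)=\pi(t,x^t+z)-\xi^t$ we obtain, with $y=x^t+z$,
\[
E=\partial_xh(y,\pi)-\partial_xh(X^t)-(B(y)-\nabla\pi)\big(\partial_\xi h(y,\pi)-\partial_\xi h(X^t)\big).
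\]
So Lemma \ref{lem:energy} applies with $L=e=1$. Finitely many iterations give $\cN_k(U(t,s)u,X^t)\le C_k\cN_k(u,X^s)$ on $[0,T]$, and (c) follows from Lemma \ref{lem:norms}.

Assume (c), and let $v$ solve \eqref{eq:frame} with $v(s)=g$. By Lemma \ref{lem:norms}, $v(t)$ and $\cR(t)v(t)$ are uniformly bounded in $\cS$. Since $\partial_t|v|^2=2\operatorname{Im}(\bar v\cR v)$, we have $|v(t,0)|\ge g(0)/2$ for $|t-s|\le c$. Near $z=0$,
\[
i\partial_t\nabla\Phi_{s,t}=\partial_t(\nabla v/v)+i\nabla(\cR v/v).
\]
Integrating in $t$ and differentiating at $z=0$ bounds the left side of \eqref{eq:PhiC}. As $\cC_\alpha$ is additive over time intervals, (a) follows.

Finally, (c), preservation of volume, $\jb{X^t}\approx\jb{X^s}$ and Schur's test bound $\cT U\cT^*$ on $L^p$ with weight $\jb X^m$. This gives the estimate. Existence in the stated class follows by density of $\cS$ and the mapping properties of $H$. For uniqueness, note that $(U(t,t_1)w,u(t))$ is constant in $t$ for every $w\in\cS$ and every solution $u$ in that class.
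\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dini}(i)]
It suffices to bound $\int_Iw(|x^t|)|\dot x^t|\,dt$ on the intervals of Lemma \ref{lem:escape}, bounded $\lambda$ being trivial. In the first case the integral is $O(\lambda w(c\lambda))$. In the second, the substitution $r=\omega\cdot x^t$ bounds it by $C\int_\R w(|r|)\,dr$. Both quantities are at most $C\int_0^\infty w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}(i)]
Let $\kappa=2d$ in general, and $\kappa=2d-1$ for $h=\frac12|\xi|^2+V(x)$. Put $\lambda=\jb X$, $\varrho(Y)=\jb Y/\lambda$ and $F=\cT U(t,s)g_X$. We claim that
\begin{equation}\label{eq:L1}
\|\varrho^mF\|_{L^1}\le C_m\lambda^{\kappa/2}\qquad\text{for all }m\in\R.
\end{equation}
Proposition \ref{prop:U} gives $\|\varrho^kF\|\le C_k$ for every real $k$. Since $\|(1+\varrho)^{-2d}\|\lesssim\lambda^d$, the case $\kappa=2d$ follows by Cauchy--Schwarz.

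In the static case $H$ commutes with $U$. With $Y=(y,\eta)$,
\[
(h(Y)-h(X))F=\cT U(H-h(X))g_X-(\cT H-h(Y)\cT)Ug_X .
\]
So \eqref{eq:mult} and Proposition \ref{prop:U} give $\|\varrho^k(h(Y)-h(X))F\|\le C_k\lambda$. Moreover,
\[
\int(1+\varrho)^{-4d}\Big\langle\frac{h(Y)-h(X)}\lambda\Big\rangle^{-2}dY\lesssim\lambda^{d-2}\cdot\lambda\cdot\lambda^d,
\]
as one sees by writing $d\eta=|\eta|^{d-2}d(\frac12|\eta|^2)\,d\omega$ and integrating in $y$ last. Cauchy--Schwarz again gives \eqref{eq:L1}.

Estimate \eqref{eq:L1} is the required bound for $\cT U\cT^*$ when $p=1$. Applied to $U(s,t)$, with $-m-\kappa/2$ in place of $m$, it gives the bound for $p=\infty$. Interpolate each of these with the lossless bound for $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}(ii)]
Lemma \ref{lem:energy} applies with $G=0$, $L=1$ and $e(t)=|\dot x^t|/\jb{x^t}$. Indeed, $\jb{x+z}^{-1}\lesssim\jb z/\jb x$. Also $|B(x+z)-B(x)|\lesssim|z|/\jb x$, by the mean value theorem if $|z|\le\jb x/2$ and by boundedness of $B$ otherwise. This gives a uniform bound for bounded $\lambda$, and in the first case of Lemma \ref{lem:escape}.

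In the second case let $t_0$ minimize $|\omega\cdot x^t|$ on $I$, so that $|x^t|\ge c\lambda|t-t_0|$. Where $|t-t_0|\ge\lambda^{-\epsilon}$ we have $e\lesssim|t-t_0|^{-1}$, and $\cN_k$ grows by a factor $O(\lambda^{C_k\epsilon})$. Where $|t-t_0|\le\lambda^{-\epsilon}$ we take $G=G_{t_0,t}$ instead. Then $E=0$, and we may take $L=\log(2+\lambda)$, because
\[
\sup_z\int_I\lambda\,\jb{\omega\cdot(x^\tau+z)}^{-1}d\tau\lesssim\log(2+\lambda).
\]
Since $\lambda^{-\epsilon}L^n$ is bounded, $\cN_k$ grows there by a factor $O(L^n)$. As $\epsilon$ is arbitrary, Lemma \ref{lem:norms} yields (c) with an extra factor $\jb X^\sigma$, for every $\sigma>0$. Schur's test gives \eqref{eq:loss}.
\end{proof}

\section{Necessary Conditions}

All our lower bounds use the following lemma. In it, $\mathcal V$ measures the volume over which a wavepacket has spread.

\begin{lem}\label{lem:spread}
Assume \eqref{eq:loss} with $p\ne2$. Let $\|u_0\|=1$ and
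\[
|\cT u_0(Y)|\le\Lambda\jb{Y-X}^{-2d-2-|m|-\sigma},\qquad\Lambda\ge1 .
\]
If $\|\cT U(t,s)u_0-F\|\le\frac12$ and $\|F\|_{L^4}^4\le1/\mathcal V$, then $\mathcal V^{|1/p-1/2|}\le C\Lambda^{1+|m|+\sigma}\jb X^\sigma$.
\end{lem}

\begin{proof}
Put $q=\min(p,p')$, $\lambda=\jb X$ and $f=\cT U(t,s)u_0$. Estimate \eqref{eq:loss} holds with exponent $q$ and weight $m'$, where $m'=m$ if $p<2$, and $m'=-m-\sigma$ by duality if $p>2$.

Proposition \ref{prop:U} gives $\|\jb Y^{\pm1}f\|\lesssim\Lambda\lambda^{\pm1}$. So, for $C$ large, $f$ has $L^2$ norm at most $\frac18$ outside $\Omega=\{(C\Lambda)^{-1}\le\jb Y/\lambda\le C\Lambda\}$. Also
\[
\|f\|_{L^q(\Omega)}\le Q:=C'\Lambda^{1+|m|+\sigma}\lambda^\sigma .
\]
Define $\beta$ by $\beta^{2-q}Q^q=\frac1{64}$. Then $f$ has $L^2$ norm at most $\frac18$ on $\Omega\cap\{|f|\le\beta\}$. The rest $\Omega'$ of $\Omega$ has measure at most $(Q/\beta)^q\lesssim Q^{1/(1/q-1/2)}$. The claim follows from $\frac14\le\|F\|_{L^2(\Omega')}\le(|\Omega'|/\mathcal V)^{1/4}$.
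\end{proof}

Let $\mathbb B$ be the closed unit ball of $\R^d$.

\begin{lem}\label{lem:kick}
Assume \eqref{eq:loss} with $p\ne2$ and $\sigma\le1$. There are $c>0$ and $n\ge3$, independent of $\sigma$, with the following property. Let $s<t$, $0<r\le1$ and $M,\Gamma\ge1$. Suppose that
\[
\sup_{s\le\tau\le t}\|\Phi_{s,\tau}\|_{C^n(\mathbb B)}\le\Gamma,\qquad(t-s)(\Gamma/r)^n\le c,
\]
and that $|\partial_\omega^2\Phi_{s,t}|\ge M$ on a ball of radius $r$ in $\mathbb B$, for a unit vector $\omega$. Then $M^{|1/p-1/2|}\le Cr^{-n}\jb{X^s}^\sigma$.
\end{lem}

\begin{proof}
Let $\phi$ be an $L^2$-normalized bump function scaled to that ball, and let $u_0=\cW_{X^s}\phi$. The function $w(\tau)=e^{i\Phi_{s,\tau}}\phi$ solves \eqref{eq:frame} up to the error $\cR w$, whose norm is $O((\Gamma/r)^n)$ if $n$ is large enough. So $U(t,s)u_0$ lies within $\frac12$ of $f=e^{-i\gamma(t)}\cW_{X^t}w(t)$.

By \eqref{eq:cov} and \eqref{eq:vdc} in the direction $\omega$, we have $\|\cT f\|_{L^\infty}\lesssim r^{-C}M^{-1/2}$. Hence $\|\cT f\|_{L^4}^4\lesssim r^{-2C}M^{-1}$. By Lemma \ref{lem:norms} we may apply Lemma \ref{lem:spread} with $\Lambda\lesssim r^{-C}$. Enlarging $n$ gives the claim.
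\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\lambda=\jb{X^0}$ and $\mu(s,t)=\sup_{\mathbb B}|\nabla^2\Phi_{s,t}|$, in the operator norm. The function $\Phi_{s,t}$ and its gradient vanish at $0$, and all its derivatives are $O(\lambda)$ on $\mathbb B$. Interpolation between $C^0$ and a high $C^l$ norm gives
\begin{equation}\label{eq:interp}
\|\Phi_{s,t}\|_{C^k(\mathbb B)}\le C_{k,\epsilon}\lambda^\epsilon(1+\mu(s,t)).
\end{equation}
By \eqref{eq:PhiC} it suffices to prove $\mu\le C_\delta\lambda^\delta$ for every $\delta>0$.

If this fails, then $\mu(s,t)\ge\lambda^\delta$ along a sequence of trajectories with $\lambda\to\infty$. Since $\mu$ is subadditive, some interval of length at most $T\lambda^{-\delta/2}$ has $\mu\ge\frac12\lambda^{\delta/2}$. Put $M=\lambda^{\delta/(8n)}$, and shorten this interval so that $\mu(s,\tau)\le\mu(s,t)=2M$ for $s\le\tau\le t$.

Let $0<\epsilon\le\min(1,\delta/(8n))$. By \eqref{eq:interp}, Lemma \ref{lem:kick} applies for large $\lambda$ with $\Gamma=C_\epsilon M\lambda^\epsilon$, $r=c_\epsilon\lambda^{-\epsilon}$ and $\sigma=\epsilon$. It gives $M^{|1/p-1/2|}\lesssim\lambda^{(n+1)\epsilon}$, which is false for small $\epsilon$.
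\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dini}(ii)]
Let $a(r)=\sum_{j\ge1}w(j+3)\phi(r-j)$, where $\phi\ge0$ is a bump function in $(0,1)$. Then $\int a=\infty$. Let $\beta\in C_c^\infty(\R^{d-1})$ be supported in the ball of radius $2$ and equal $x_2^2/2$ on the unit ball. The field of $A=(a(x_1)\beta(x_2,\dots,x_d),0,\dots,0)$ obeys the required bounds and vanishes on the $x_1$-axis. So $x^t=\lambda te_1$ is a trajectory. For $t=L/\lambda$ and $z\in\mathbb B$,
\[
\Phi_{0,t}(z)=z_2^2\int_0^1\theta\int_0^La(r+\theta z_1)\,dr\,d\theta,
\]
independently of $\lambda$. Fix $L$ and take $\lambda$ large. If \eqref{eq:loss} held with $\sigma=0$, Lemma \ref{lem:kick} on the ball $\mathbb B$ would bound $\int_1^{L-1}a$ independently of $L$. This is a contradiction.
\end{proof}

\begin{exa}\label{ex:per}
Let $h=\frac12|\xi|^2+V$, and let $B$ be lattice periodic and nonconstant. Choose a Fourier coefficient $\hat B(k)\ne0$ with $k\ne0$. The periods orthogonal to $k$ span $k^\perp$, and a nonzero skew matrix has rank at least two. So one of these periods has a direction $\omega$ with $\hat B(k)\omega\ne0$. Hence, for some $j$ and $x$, the periodic function $r\mapsto\partial_jB(x+r\omega)\omega$ has nonzero mean.

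Up to time $\lambda^{-3/4}$, the trajectory from $(x,\lambda\omega)$ satisfies $\int|\dot x^\tau-\lambda\omega|\,d\tau\lesssim\lambda^{-1/2}$. One of its circulations is therefore comparable to $\lambda^{1/4}$. By Theorem \ref{thm:nec}, for $p\ne2$ estimate \eqref{eq:loss} fails for all small $\sigma$.
\end{exa}

\begin{exa}\label{ex:FW}
Let $d=2$, and let $B_{12}\in C_c^\infty$ equal $|x|^2-1$ near the unit circle. For $\lambda=\ell^2=4^j$, $j\ge2$, put
\begin{gather*}
h_\lambda=\lambda^2-\lambda x_2+\lambda\Big(1+\sin\frac{\xi_1-\lambda}\ell\Big)\sin\frac{\xi_2}\ell,\\
h=|\xi|^2+\sum_\lambda\phi\Big(\frac{(x,\xi-\lambda e_1)}\lambda\Big)(h_\lambda-|\xi|^2).
\end{gather*}
Here $0\le\phi\le1$ is smooth, equals $1$ on the ball of radius $\frac14$, and is supported in the ball of radius $\frac12$. Then $h\in S^{0,(2)}$ and $h(0,\xi)\ge c|\xi|^2$. For $0\le t\le\frac18$, the curve $x^t=(-\cos\ell t,\sin\ell t)$, $\xi^t=(\lambda,\lambda t)$ is a trajectory. The first component of $\cC_{(1,0)}(0,t)$ is $-t\sqrt\lambda+O(1)$. By Theorem \ref{thm:nec}, for $p\ne2$ the forward estimate in $M^{2,p}_A$ cannot hold for both $h$ and $-h$. Yet both satisfy \cite[Assumption 1.3]{FW}.
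\end{exa}

\section{Optimality of the Loss}\label{sec:opt}

From now on a prime denotes the last $d-1$ coordinates of a vector. Fix $v_0$ with $\hat v_0\in C_c^\infty$ and $\|v_0\|=1$. Theorem \ref{thm:loss}(iii) reduces to a construction at a single frequency $\lambda$.

\begin{prop}\label{prop:dev}
Fix $0<\delta<\frac1{20}$, $0<T\le1$ and $\kappa\in\{2d-1,2d\}$. Put $N=\lambda^\delta$ and $R=\lambda N^{-5}$. For all large $\lambda$ there are a potential $A=(A_1,0,\dots,0)$, a real symbol $q(t,x,\xi_1)$ defined for $t\in\R$, and a function $u$ on $[0,T]\times\R^d$, all smooth and supported in $|x|\le2\lambda$, with the following properties.
\begin{enumerate}[(i)]
\item With constants independent of $\lambda$,
\[
|\partial^\alpha A|\le C_\alpha N^{-1}R^{1-|\alpha|},\qquad|\partial_t^l\partial_X^\alpha q|\le C_{l,\alpha}N^{-1}R^{2-|\alpha|}.
\]
Moreover $A=0$ unless $\frac14\lambda T\le x_1\le\frac34\lambda T$, and $q=0$ if $\kappa=2d-1$.
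\item $u(t)$ is supported in $|x-\lambda te_1|\le\lambda T/10$, and as $\lambda\to\infty$
\[
\|u(0)-e^{i\lambda x_1}v_0\|+\big\|\big(i\partial_t-\Op^A(\tfrac12|\xi|^2+q)\big)u\big\|_{L^2([0,T]\times\R^d)}\to0 .
\]
\item There is $F$ with $\|\cT^0u(T)-F\|\le\frac14$ and $\|F\|_{L^4}^4\le\lambda^{-\kappa+50d\delta}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:loss}(iii)]
For each integer $\nu>20$ apply the proposition with $\delta=T=1/\nu$. Choose $\lambda_\nu\ge2\lambda_{\nu-1}$ so large that the constants in (i) are at most $N$ for $l,|\alpha|\le\nu$, and the sum in (ii) is at most $1/\nu$. Translate the $\nu$-th construction by $10\lambda_\nu e_2$. The translates lie in the disjoint slabs $8\lambda_\nu\le x_2\le12\lambda_\nu$.

Let $A$ be the sum of the translated potentials, and let $h$ be $\frac12|\xi|^2$ plus the sum of the translated symbols. By (i), $B$ is bounded and satisfies \eqref{eq:almost}, and both assumptions hold on every time interval.

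The operator $H-\frac12|D'|^2$ acts separately on each line $x'=\mathrm{const}$ and uses only the coefficients on that line. So (ii) remains true for the translated function $u_\nu$ and the full operator $H$. The potential vanishes on the two balls of radius $\lambda_\nu/(5\nu)$ concentric with those carrying $u_\nu(0)$ and $u_\nu(1/\nu)$. With $X_\nu=(10\lambda_\nu e_2,\lambda_\nu e_1)$, it follows that
\[
\|u_\nu(0)-\cW_{X_\nu}v_0\|\to0,\qquad\|(\cT^A-\cT^0)u_\nu(1/\nu)\|\to0 .
\]
For the second limit, the two transforms agree for $x$ in the larger ball. Outside it both are small, by Plancherel's theorem and the decay of $g$.

By Duhamel's formula and (iii), Lemma \ref{lem:spread} applies for large $\nu$ to $u_0=\cW_{X_\nu}v_0$, with $s=0$, $t=1/\nu$ and $\Lambda=O(1)$. So \eqref{eq:loss} with $p\neq2$ implies $\lambda_\nu^{(\kappa-50d/\nu)|1/p-1/2|}\lesssim\lambda_\nu^\sigma$. Hence $\sigma\ge\kappa|\frac1p-\frac12|$.
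\end{proof}

It remains to prove the proposition. Constants may now depend on $\delta$ and $T$, but not on $\lambda$ or on the random parameters below. \emph{Negligible} means $O(\lambda^{-l})$ for every $l$. We use the further scales
\[
\Xi=N^2R=\lambda N^{-3},\qquad b=\lambda N^{-14},\qquad\Delta=N^{-3}.
\]
In every dimension, $0\le\psi\le1$ denotes a smooth cutoff that equals $1$ on the ball of radius $\frac12$ and is supported in the unit ball.

\subsection{An auxiliary evolution}
We shall use $\tau=x_1/\lambda$ as a time variable. Put $\zeta(\eta)=(\lambda^2+2\lambda\eta_1-|\eta'|^2)^{1/2}$ and $K_0=\lambda(\lambda+\eta_1-\zeta)$. For $|\eta|\ll\lambda$,
\begin{equation}\label{eq:K0}
K_0=\tfrac12\big((\eta_1-K_0/\lambda)^2+|\eta'|^2\big)=\tfrac12|\eta|^2+O(|\eta|^3/\lambda).
\end{equation}
Let $K=\frac12|\eta|^2+\psi(\eta/c\lambda)(K_0-\frac12|\eta|^2)$. For a small fixed $c>0$, scaling gives $\frac12\le\nabla^2K\le2$ and $|\nabla^3K|\lesssim\lambda^{-1}$. Put $K^\flat=K\psi(\cdot/\Xi)$.

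Let $n_0=\lceil2/\delta\rceil+2$, $n=2d(2n_0+1)$, $\ell=T/(2n)$ and $\tau_k=T/4+k\ell$. Each of the $n$ steps $[\tau_k,\tau_{k+1}]$, $0\le k<n$, divides space into slabs of width $R$. In each slab it applies a random force, then a defocusing lens, then free motion. All the random parameters below are independent and uniformly distributed.

\emph{Slabs.} Fix $\gamma>0$ with $n\sqrt{6\gamma}\le\frac1{50}$. Choose smooth $\phi,\tilde\phi:\R\to[0,1]$ as follows. The function $\phi$ equals $1$ for $|r|\le\frac12-3\gamma$ and vanishes for $|r|\ge\frac12-2\gamma$. The function $\tilde\phi$ equals $1$ for $|r|\le\frac12-\gamma$ and is supported in $|r|<\frac12$. For random $\theta_k\in[0,1]$ and integers $|j|\le N^3$, put
\[
c_{k,j}=R(j+\theta_k),\qquad\phi_{k,j}(y)=\phi\Big(\frac{y_2-c_{k,j}}R\Big),\qquad\phi_k=\sum_j\phi_{k,j},
\]
and define $\tilde\phi_{k,j}$ likewise.

\emph{Forces.} Let $b_1=-be_2$, and $b_r=be_r$ for $2\le r\le d$. Let $\Delta_1=\Delta/(d+1)$. Let $\varsigma$ be a smooth step from $0$ to $1$, rescaled so that the transition takes place on $[0,\Delta_1/4]$. Each $\pi_{k,j}$ is an independent copy of
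\[
\pi(\tau)=\sum_{r=1}^db_r\big[\varsigma(\tau-(r-1)\Delta_1)-\varsigma(\tau-(r-1)\Delta_1-s_r)\big]+a\,\varsigma(\tau-d\Delta_1).
\]
Here $s\in[\Delta_1/4,3\Delta_1/4]^d$ is random. So is $a$, with $a\in[0,b]^d$ if $\kappa=2d$, and $a\in\{0\}\times[0,b]^{d-1}$ if $\kappa=2d-1$.

\emph{Lenses.} Let $\beta(\tau)=\Delta^{-1}\beta_0(\tau/\Delta)$, where $0\le\beta_0\in C_c^\infty(1,2)$ has integral $1$. With random $\vartheta_{k,j}\in[0,2\pi]$, define
\begin{align*}
W_{k,j}(\tau_k+\tau,y)&=-\dot\pi_{k,j}(\tau)\cdot y-\beta(\tau)\big(\tfrac N2(y_2-c_{k,j})^2+\vartheta_{k,j}\big),\\
W(\tau,y)&=\psi(y'/\lambda)\sum_{k,j}\tilde\phi_{k,j}(y)\,W_{k,j}\big(\tau,\psi(y_1/\lambda)y_1,y'\big).
\end{align*}
Then $W$ vanishes outside the time intervals $[\tau_k,\tau_k+2\Delta]$, and
\begin{equation}\label{eq:W}
|\partial_\tau^l\partial_y^\alpha W|\lesssim N^4\Delta^{-l}R^{2-|\alpha|}.
\end{equation}
Write $W^0=W|_{y_1=0}$ and $W^1=W-W^0$. Since $b\lambda/\Delta=N^{-1}R^2$, the function $W^1$ satisfies \eqref{eq:W} with $N^{-1}$ in place of $N^4$, and so does each $(\lambda\partial_{y_1})^rW^1$. If $\kappa=2d-1$, then $W^1=0$.

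Let $S(\tau,\tilde\tau)$ be the unitary propagator of $K^\flat(D)+W$ on $[-1,2]$. Put $S_k=S(\tau_{k+1},\tau_k)$ and $v(\tau)=S(\tau,0)v_0$. Let $S_{k,j}$ be the propagator of $K(D)+W_{k,j}$ from $\tau_k$ to $\tau_{k+1}$, which exists by Proposition \ref{prop:U}. Call a family of functions $w$ \emph{admissible} if
\[
\|D^\alpha w\|\le C_\alpha(NR)^{|\alpha|},\qquad\|\jb{y/\Xi}^lw\|\le C_l\qquad\text{for all }\alpha,l .
\]

\begin{lem}\label{lem:adm}
The operators $S(\tau,\tilde\tau)$, $\phi_{k,j}$ and $\phi_k$ preserve admissibility. If $w$ is admissible, then $\|(S_k-S_{k,j})\phi_{k,j}w\|$ is negligible.
\end{lem}

\begin{proof}
The assertion on the cutoffs is clear. By \eqref{eq:W}, $\int\|\partial^\alpha_yW\|_{L^\infty}d\tau\lesssim NR$ for $|\alpha|\ge1$. Differentiating the equation gives the derivative bounds by induction.

The convolution kernel of $K^\flat(D)$ is $O(\Xi^{d+2}\jb{\Xi y}^{-r})$ for every $r$. Let $\omega=(1+\operatorname{dist}(y,\Omega)/\varrho)^l$, with $\varrho\ge1$. Schur's test gives $\|[\omega,K^\flat(D)]\omega^{-1}\|\lesssim\Xi/\varrho$, and so
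\begin{equation}\label{eq:speed}
\|\omega S(\tau,\tilde\tau)w\|\le e^{C_l\Xi|\tau-\tilde\tau|/\varrho}\|\omega w\| .
\end{equation}
The choice $\Omega=\{0\}$, $\varrho=\Xi$ gives the weighted bounds.

Now let $w(\tau)=S(\tau,\tau_k)\phi_{k,j}w$. By Duhamel's formula it suffices to show that $(K-K^\flat)(D)w(\tau)$ and $(W_{k,j}-W)w(\tau)$ are negligible on $[\tau_k,\tau_{k+1}]$. For the first, the multiplier vanishes when $|\eta|\le\Xi/2=N\cdot NR/2$.

For the second, $W_{k,j}-W=O(\lambda^C\jb y^2)$. It vanishes unless $\tau\le\tau_k+2\Delta$ and either $|y|\ge\lambda/2$ or $\operatorname{dist}(y,\operatorname{supp}\phi_{k,j})\ge\gamma R$. The first region is handled by admissibility. For the other, use also \eqref{eq:speed} with $\Omega=\operatorname{supp}\phi_{k,j}$ and $\varrho=\Xi\Delta=R/N$.
\end{proof}

\subsection{Dispersion and averaging}
Little mass can follow any prescribed sequence of slabs.

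\begin{lem}\label{lem:disp}
For any $j_0,\dots,j_{n-1}$, the operators $T_k=S_{k,j_k}\phi_{k,j_k}$ satisfy $\|T_{n-1}\cdots T_0\|\lesssim\lambda^{-d}$.
\end{lem}

\begin{proof}
Since $R\ge\lambda^{1/2}$, it suffices to bound each product of $2n_0+1$ consecutive factors by $C/R$. We treat the first such product and drop the indices $j_k$. For $f^\pm\in\cS$ of norm one we must bound $(w^-,w^+)$, where
\[
w^+=T_{n_0-1}\cdots T_0f^+,\qquad w^-=T_{n_0}^*\cdots T_{2n_0-1}^*\phi_{2n_0,j_{2n_0}}f^- .
\]
In step $k$ the Hamiltonian is $\mathcal H=K(D)-\dot\pi\cdot y-\frac\Lambda2(y_2-c)^2$, with $\Lambda=N\beta(\tau-\tau_k)$ and $c$ the centre of the slab. Let $Z(\tau,\eta)$ solve
\[
\partial_\tau Z+\dot\pi\cdot\nabla Z+\Lambda(Z-c)\partial_2Z=\partial_2K,\qquad Z(\tau_0,\cdot)=c_{0,j_0}.
\]
Along characteristics, $\mu=\partial_2Z$ and $\mu_1=\partial_2^2Z$ satisfy
\[
\dot\mu=\partial_2^2K-\Lambda\mu^2,\qquad\dot\mu_1=\partial_2^3K-3\Lambda\mu\mu_1 .
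\]
Hence $0\le\mu\le2$ and $|\mu_1|\lesssim\lambda^{-1}$. The characteristic map has derivative $\exp\int\Lambda\mu\ge1$ in $\eta_2$ and translates the other coordinates. So $Z$ exists globally and is smooth, with polynomially bounded derivatives.

Let $\Pi=y_2-Z(\tau,D)$. Since $[y_r,Z(D)]=i(\partial_rZ)(D)$, we have exactly
\[
\partial_\tau\Pi+i[\mathcal H,\Pi]=-\Lambda\mu(D)\Pi-\tfrac i2\Lambda\mu_1(D).
\]
For a solution $w$ of norm at most one, this gives
\[
\partial_\tau\|\Pi w\|\le-\Lambda(\inf\mu)\|\Pi w\|+C\Lambda/\lambda .
\]
Every lens but the first follows a free motion of duration at least $\ell/2$. So $\mu\ge\ell/4$ at its start, and $\mu\ge(4/\ell+\int\Lambda)^{-1}$ during it, the integral being taken from its start. The lens therefore multiplies $\|\Pi w\|$ by at most $(1+N\ell/4)^{-1}$ and adds $O(N/\lambda)$.

Each cutoff adds $O(1/R)$. Indeed $\|[Z(D),e^{iry_2}]\|\le2|r|$, and we may expand the cutoff in a Fourier integral. After the first cutoff, $\|\Pi w\|\le R$. Since $N^{n_0-1}\ge\lambda^2$ and $N/\lambda\le1/R$, we conclude that
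\[
\|(y_2-Z^+(D))w^+\|\lesssim1/R,\qquad Z^+=Z(\tau_{n_0},\cdot),\quad\partial_2Z^+\ge\ell/4 .
\]
The same argument runs backwards from $\tau_{2n_0}$, where $-\mu$ satisfies the same equation in reversed time. It gives $\|(y_2-Z^-(D))w^-\|\lesssim1/R$, with $\partial_2Z^-\le0$.

Choose a real $\Theta$ with $\partial_2\Theta=Z^+-Z^-$. As $y_2$ acts by $i\partial_2$ on the Fourier side,
\[
\big\|\partial_2\big(e^{i\Theta}\,\widehat{w^+}\,\overline{\widehat{w^-}}\big)\big\|_{L^1}\lesssim1/R,\qquad\partial_2^2\Theta\ge\ell/4 .
\]
Applying \eqref{eq:vdc} in $\eta_2$ yields $|(w^-,w^+)|\lesssim1/R$.
\end{proof}

The random force moves a state in $\kappa$ independent directions of phase space. Put $\|w\|_*=\|w\|$ if $\kappa=2d$, and $\|w\|_*=\operatorname{ess\,sup}_{\eta_1}\|\hat w(\eta_1,\cdot)\|_{L^2(\R^{d-1})}$ if $\kappa=2d-1$.

\begin{lem}\label{lem:mix}
Fix $\theta_k$ and $f,w\in L^2$, with $\hat w$ supported in $|\eta|\le\Xi$. Then
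\[
\E|(f,S_{k,j}w)|^2\lesssim\lambda^{-\kappa}N^{38d}\|w\|_*^2\|f\|^2 .
\]
\end{lem}

\begin{proof}
After time $\tau_k+\Delta$ the evolution is $e^{i\vartheta_{k,j}}$ times a fixed unitary operator. So we may replace $S_{k,j}$ by the propagator $M$ of $K(D)-\dot\pi\cdot y$ over $[0,\Delta]$. Explicitly,
\[
\widehat{Mw}(\eta+a)=e^{-i\int_0^\Delta K(\eta+\pi(\tau))d\tau}\hat w(\eta)=e^{-is\cdot\Psi(\eta)-i\Theta_a(\eta)}\hat w(\eta),
\]
where $\Psi_r(\eta)=K(\eta+b_r)-K(\eta)$ and $\Theta_a$ does not depend on $s$.

We claim that $\Psi$ is injective on $|\eta|\le\Xi$, with $|\det\nabla\Psi|\gtrsim b^{d+1}/\lambda$. On this ball $\Psi_r=-\lambda l_r$, where $l_r=\zeta(\eta+b_r)-\zeta(\eta)$. The change of variables $\xi=(\zeta(\eta),\eta')$ is injective with Jacobian close to $1$, and
\[
|\xi+l_re_1+b_r|^2=|\xi|^2,\qquad r=1,\dots,d .
\]
Given $l$, these are linear equations for $\xi$. Their matrix, with rows $l_re_1+b_r$, has determinant $b^{d-1}(l_1+l_2)$. Also $l_1+l_2\le-b^2/(2\lambda)$, because $\partial_2^2\zeta\le-1/\zeta$. This proves injectivity. Differentiating the equations gives $(l_re_1+b_r)\cdot d\xi=-\zeta(\eta+b_r)\,dl_r$. Since $\zeta\approx\lambda$, the Jacobian bound follows.

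Plancherel's theorem in $s$ now gives
\[
\E_s|(f,Mw)|^2\lesssim\Delta^{-d}\lambda b^{-d-1}\int|\hat w(\eta)|^2|\hat f(\eta+a)|^2d\eta .
\]
The average of the integral over $a$ is at most $b^{d-\kappa}\|w\|_*^2\|f\|^2$. Finally, $\Delta^{-d}\lambda b^{-\kappa-1}\le\lambda^{-\kappa}N^{31d+14}\le\lambda^{-\kappa}N^{38d}$.
\end{proof}

\subsection{The fourth moment}

\begin{lem}\label{lem:four}
Let $\cL$ be a nonrandom linear map on $L^2(\R^d)$, of norm at most $2$ into each of $L^2(\R^{2d})$ and $C_b(\R^{2d})$. For large $\lambda$ there are a choice of the random parameters and a function $w$ with
\[
\|v(\tau_n)-w\|\le\tfrac18,\qquad\|\cL w\|_{L^4}^4\lesssim\lambda^{-\kappa}N^{40d}.
\]
\end{lem}

\begin{proof}
Put $w^{(0)}=v(\tau_0)$, $w^{(k+1)}=S_k\phi_kw^{(k)}$ and $w=w^{(n)}$. Each $w^{(k)}$ is admissible and independent of $\theta_k$. For $|y_2|\le N\Xi/2$, the probability that $\phi_k(y)\ne1$ is at most $6\gamma$. Hence
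\begin{equation}\label{eq:gap}
\E\|v(\tau_n)-w\|\le\sum_k\E\|(1-\phi_k)w^{(k)}\|\le\tfrac1{50}+o(1).
\end{equation}
For sequences $J=(j_0,\dots,j_{k-1})$ of length $|J|=k$, define $w_\emptyset=v(\tau_0)$ and $w_{Jj}=S_k\phi_{k,j}w_J$. These functions are admissible, and $\sum_{|J|=k}\|w_J\|^2\le1$. Their number is polynomial in $\lambda$, so sums of negligible errors remain negligible. Set
\[
\cL_k=\cL S_{n-1}\phi_{n-1}\cdots S_k\phi_k,\qquad\cL_n=\cL,\qquad I_k=\E\sum_{|J|=k}\|\cL_kw_J\|_{L^4}^4 .
\]
Each $\cL_k$ obeys the same bounds as $\cL$, and $I_0=\E\|\cL w\|_{L^4}^4$. Lemmas \ref{lem:adm} and \ref{lem:disp} give
\[
I_n\lesssim\E\max_{|J|=n}\|w_J\|^2\lesssim\lambda^{-2d}.
\]

Fix $k<n$ and $|J|=k$. Condition on all parameters except the pairs $(\pi_{k,j},\vartheta_{k,j})$, and write $\E'$ for the conditional expectation. This fixes $w_J$, the $\phi_{k,j}$ and $\cL_{k+1}$. By Lemma \ref{lem:adm}, the terms of $\cL_kw_J=\sum_j\cL_{k+1}w_{Jj}$ differ negligibly in $L^4$ from
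\[
z_j=\cL_{k+1}S_{k,j}\tilde w_j,\qquad\tilde w_j=\mathbf 1_{|D|\le\Xi}\,\phi_{k,j}w_J .
\]
The $z_j$ are conditionally independent, and each carries the uniform phase $e^{i\vartheta_{k,j}}$. So, pointwise on $\R^{2d}$,
\[
\E'\Big|\sum_jz_j\Big|^4=\sum_j\E'|z_j|^4+2\sum_{i\ne j}\E'|z_i|^2\,\E'|z_j|^2 .
\]
We have $\|\tilde w_j\|_*\le\|v_0\|_*$. When $\kappa=2d-1$, this holds because all operators used to produce $\tilde w_j$ act as contractions on each fibre $\eta_1=\mathrm{const}$. Evaluation of $\cL_{k+1}$ at a point is a functional of norm at most $2$. Lemma \ref{lem:mix} thus gives $\sum_i\E'|z_i|^2\lesssim\lambda^{-\kappa}N^{38d+3}$ at every point.

Since $\sum_j\|z_j\|^2\le4\|w_J\|^2$, integrating and summing over $J$ gives
\[
I_k\le I_{k+1}+C\lambda^{-\kappa}N^{40d}.
\]
Hence $I_0\lesssim\lambda^{-\kappa}N^{40d}$. Markov's inequality and \eqref{eq:gap} finish the proof.
\end{proof}

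\subsection{Return to the magnetic equation}

\begin{proof}[Proof of Proposition \ref{prop:dev}]
Use the coordinates $\tau=x_1/\lambda$, $y=x-\lambda te_1$, for which $dt\,dx=d\tau\,dy$. Define
\begin{gather*}
A_1=-W^0/\lambda,\qquad\tilde A=-W^1/\lambda,\qquad q=-\tilde A\,\xi_1\psi(\xi_1/\lambda-1)+\tfrac12\tilde A^2,\\
u=e^{i\lambda x_1-i\lambda^2t/2}\,\psi_0(y)\,v(\tau,y),\qquad\psi_0(y)=\psi(10y/\lambda T).
\end{gather*}
The function $A_1$ does not depend on $t$. Property (i) follows from \eqref{eq:W} and the bounds for $W^1$, since $\partial_{x_1}=\lambda^{-1}\partial_\tau+\partial_{y_1}$, $\partial_t=-\lambda\partial_{y_1}$ and $\lambda\Delta\ge R$.

We next estimate the error in the equation. Let $\tilde H=\frac12(P_1-\tilde A)^2+\frac12|D'|^2$. Conjugation by the exponential factor turns $P_1-\tilde A$ into $\lambda+\mathcal P$, where $\mathcal P=D_1+(D_\tau+W)/\lambda$. It turns $i\partial_t$ into $\frac12\lambda^2+\lambda D_1$. The equation for $v$ says that $\mathcal Pv=Qv$, with $Q=D_1-K^\flat(D)/\lambda$. Hence the conjugate of $\tilde H-i\partial_t$ maps $v$ to
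\[
\Big(\tfrac12(Q^2+|D'|^2)-K^\flat(D)\Big)v+\frac1{2\lambda}[W,Q]v .
\]
By \eqref{eq:K0} the first multiplier vanishes for $|\eta|\le\Xi/2$, so its contribution is negligible. The kernel bound for $K^\flat(D)$ gives $\|[W,Q]\|\lesssim\|\nabla W\|_{L^\infty}\lesssim\lambda/N$. Derivatives of $\psi_0$ are supported in $|y|\ge\lambda T/20$, where $v$, $Dv$ and $K^\flat(D)v$ are negligible by admissibility and interpolation. Thus
\[
\|(\tilde H-i\partial_t)u\|_{L^2([0,T]\times\R^d)}\lesssim N^{-1}.
\]

The operator $\Op^A(\frac12|\xi|^2+q)-\tilde H$ has symbol $\tilde A\xi_1(1-\psi(\xi_1/\lambda-1))$. For every $l\ge1$ this equals $a_l\cdot(\xi_1-\lambda)^l$, with $a_l=O(\lambda^{2-l})$ in $C_b^\infty$. The equation for $v$, \eqref{eq:W} and admissibility give $\|D_\tau^rD^\alpha v\|\lesssim(\lambda^2/N)^r(\lambda/N)^{|\alpha|}$. So $\|(P_1-\lambda)^ru\|_{L^2_{t,x}}\lesssim(\lambda/N)^r$. By the last identity in \eqref{eq:comm} and Lemma \ref{lem:op}(ii), the operator maps $u$ to a function of norm $O(\lambda^2N^{-l})$ in $L^2_{t,x}$. This is negligible, so the error term in (ii) tends to zero.

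Finally we identify $u(0)$ and $u(T)$. Define
\[
\mathcal Jw(y)=(2\pi)^{-d/2}\int e^{iy\cdot(\eta-K^\flat(\eta)e_1/\lambda)}\hat w(\eta)\,d\eta .
\]
The map $\eta\mapsto\eta-K^\flat(\eta)e_1/\lambda$ has differential $\mathrm{Id}+O(N^{-3})$ and fixes $0$. Hence $\|\mathcal J\|\le2$ for large $\lambda$, and $\mathcal Jv_0\to v_0$ in $L^2$. For $t\in\{0,T\}$ and $y\in\operatorname{supp}\psi_0$, the potential $W$ vanishes for $\tau$ between $t$ and $t+y_1/\lambda$. Therefore
\[
u(t,x)=e^{i\lambda x_1-i\lambda^2t/2}\big(\psi_0\,\mathcal Jv(t)\big)(x-\lambda te_1),\qquad t\in\{0,T\}.
\]
The case $t=0$ completes the proof of (ii). For $t=T$ we have $v(T)=e^{-iTK^\flat(D)/4}v(\tau_n)$. So $\cT^0u(T)=\cL v(\tau_n)$ for a nonrandom map $\cL$ as in Lemma \ref{lem:four}. Choose the parameters and $w$ given by that lemma. Then $F=\cL w$ satisfies (iii) for large $\lambda$.
\end{proof}

\begin{thebibliography}{99}
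\bibitem{AN} N. Anantharaman and S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier 57 (2007), 2465--2523.
\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. 246 (2007), 366--384.
\bibitem{Br} Y. Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000), 737--754.
\bibitem{CGNR} E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino, \emph{Wiener algebras of Fourier integral operators}, J. Math. Pures Appl. 99 (2013), 219--233.
\bibitem{ER} S. Eswarathasan and G. Rivi\`ere, \emph{Perturbation of the semiclassical Schr\"odinger equation on negatively curved surfaces}, arXiv:1405.3231.
\bibitem{FW} D. Frey and S. Weng, \emph{On the well-posedness of magnetic Schr\"odinger equations with unbounded potentials}, arXiv:2603.21962.
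\bibitem{IMP} V. Iftimie, M. M\u antoiu and R. Purice, \emph{Magnetic pseudodifferential operators}, Publ. Res. Inst. Math. Sci. 43 (2007), 585--623.
\bibitem{IV} M. Ingremeau and M. Vogel, \emph{Emergence of Gaussian fields in noisy quantum chaotic dynamics}, arXiv:2306.11617.
\bibitem{KKI} K. Kato, M. Kobayashi and S. Ito, \emph{Estimates on modulation spaces for Schr\"odinger evolution operators with quadratic and sub-quadratic potentials}, J. Funct. Anal. 266 (2014), 733--753.
\bibitem{KM} K. Kato and R. Muramatsu, \emph{Estimates on modulation spaces for Schr\"odinger operators with time-dependent sub-linear vector potentials}, arXiv:2201.11896.
\bibitem{MP} M. M\u antoiu and R. Purice, \emph{The magnetic Weyl calculus}, J. Math. Phys. 45 (2004), 1394--1417.
\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.
\bibitem{Mu} R. Muramatsu, \emph{Estimates on modulation spaces for Schr\"odinger operators with first order magnetic fields}, SUT J. Math. 57 (2021), 201--209.
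\bibitem{NZ} S. Nonnenmacher and M. Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. 203 (2009), 149--233.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Ta} D. Tataru, \emph{Phase space transforms and microlocal analysis}, in: Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Norm. Sup., Pisa, 2004, 505--524.
\bibitem{Ya} K. Yajima, \emph{Schr\"odinger evolution equations with magnetic fields}, J. Analyse Math. 56 (1991), 29--76.
\end{thebibliography}

\end{document}
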